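\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\vspace{-2em}The critical window of percolation on high-dimensional product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
We determine the critical window of percolation on every high-dimensional Cartesian product of connected graphs of bounded order, with no assumption of regularity or symmetry. Inside the window the components, weighted by an explicit eigenvector, have the same scaling limit as those of the critical binomial random graph. For regular base graphs, the window has relative width $n^{-1/3}$ and the largest components have order $n^{2/3}$.

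For irregular base graphs the exponents change. We show that the order of the largest critical component is governed by the larger of two explicit spectral parameters $\alpha$ and $\beta$. If $\alpha$ dominates, the largest components have order $\Theta(\alpha)$ and obey the Erd\H{o}s-R\'enyi limit law, and every exponent in $(1/2,2/3]$ occurs in this way. If $\beta$ dominates, the largest component is formed long before the window and does not grow inside it.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
The giant component of the binomial random graph $G(n,p)$, discovered by Erd\H{o}s and R\'enyi \cite{ER60}, is born inside a \emph{critical window} of relative width $n^{-1/3}$ around $p=\frac1n$. Write $L_1\ge L_2\ge\cdots$ for the orders of the components of a graph. Aldous \cite{A97} proved that if $p=\frac{1+sn^{-1/3}}{n}$ with $s\in\mathbb{R}$ fixed, then $n^{-2/3}(L_1,L_2,\ldots)$ converges in distribution in $\ell^2$ to
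\[
\zeta(s)=(\zeta_1(s),\zeta_2(s),\ldots),
\]
the decreasing sequence of excursion lengths of $X(r)+sr-r^2/2$ above its running minimum, where $X$ is a standard Brownian motion.

Given a host graph $G$, let $G_p$ be the random subgraph which keeps each edge independently with probability $p$. A central problem in percolation on finite graphs is to decide how much of this picture survives when $G$ has non-trivial geometry. For the hypercube, the giant component was found by Ajtai, Koml\'os, and Szemer\'edi \cite{AKS82} and by Bollob\'as, Kohayakawa, and \L uczak \cite{BKL92}. Its critical window was identified by Borgs, Chayes, van der Hofstad, Slade, and Spencer \cite{BCHSS} and by van der Hofstad and Nachmias \cite{HN17}. The analogue of Aldous's theorem is due to Blanc-Renaudie, Broutin, and Nachmias \cite{BBN24}.

The hypercube is the simplest \emph{Cartesian product} $G=\square_{i=1}^tG^{(i)}$. The vertices of such a product are the tuples $(x_1,\ldots,x_t)$ with $x_i\in V(G^{(i)})$, and an edge moves one coordinate along an edge of the corresponding \emph{base graph} $G^{(i)}$. Suppose that the base graphs are connected and of bounded order. Lichev \cite{L22} showed that a component of linear order appears around $p=\frac1d$, where $d$ is the average degree. For regular base graphs, Diskin, Erde, Kang, and Krivelevich \cite{DEKK} proved that at $p=\frac{1\pm\epsilon}{d}$ the components behave quantitatively as in the binomial random graph, and they asked for the limits of this universality. They also showed that irregular products can have components of polynomial order well below $\frac1d$ \cite{DEKK24}.

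These results keep $p$ a constant factor away from $\frac1d$. They leave open whether a general product graph has a critical window, where it lies, and what happens inside it.

\subsection{Main results}
Let $A$ and $D$ be the adjacency matrix and the diagonal degree matrix of a connected graph $G$. Let $\lambda$ be the largest eigenvalue of $A$, with positive eigenvector $\varphi$. Put
\[
B(p)=I-pA+p^2(D-I),
\]
and let $p_0$ be the least $p>0$ for which $B(p)$ is singular. For our product graphs the kernel of $B(p_0)$ is spanned by a positive vector $\psi$, which we normalise by $\sum_x\psi(x)^3=1$. Define
\[
\omega=\Big(\sum_x\psi(x)^2\Big)^{-1},\qquad N=\sum_x\psi(x),\qquad w(U)=\omega\sum_{x\in U}\psi(x).
\]
We call $w(U)$ the \emph{weight} of $U\subseteq V(G)$. Lemma \ref{spectral} shows that
\[
p_0=\frac{1+O(1/t)}{\lambda},\qquad \omega=\Theta\left(\frac{\|\varphi\|_3^2}{\|\varphi\|_2^2}\right)=e^{-\Theta(t)},\qquad N=\Theta\left(\frac{\|\varphi\|_1}{\|\varphi\|_3}\right).
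\]
These ratios of norms are multiplicative under Cartesian products, so they can be read off from the base graphs. Our first result says that there is always a critical window, of relative width $\omega$.

\begin{theorem}\label{weights}
Let $C\ge2$ be a constant, let $G^{(1)},\ldots,G^{(t)}$ be connected graphs with $2\le|V(G^{(i)})|\le C$, and let $G=\square_{i=1}^tG^{(i)}$. There is $p_c=p_c(G)=(1+O(t^{-2}))p_0$ with the following property. For every fixed $s\in\mathbb{R}$ and $p=(1+s\omega)p_c$, the decreasing sequence of the weights of the components of $G_p$ converges in distribution in $\ell^2$ to $\zeta(s)$ as $t\to\infty$.
\end{theorem}

If $G$ is $d$-regular on $n$ vertices, then $p_0=\frac1{d-1}$, $\omega=n^{-1/3}$ and $w(U)=n^{-2/3}|U|$. Thus Aldous's theorem holds for every graph considered in \cite{DEKK}.

\begin{corollary}\label{regular}
If the base graphs in Theorem \ref{weights} are regular, then $p_c=\frac{1}{d-1}+O(d^{-3})$, and for $p=(1+sn^{-1/3})p_c$ the sequence $n^{-2/3}(L_1,L_2,\ldots)$ converges in distribution in $\ell^2$ to $\zeta(s)$.
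\end{corollary}

In an irregular product the heaviest components need not be the largest. This depends on a competition between two parameters,
\[
\alpha=\alpha(G)=\frac{\|\varphi\|_1}{\|\varphi\|_3}\qquad\text{and}\qquad \beta=\beta(G)=\sup_{r\ge0}\big\|e^{r(A-\lambda I)}\one\big\|_\infty,
\]
where $\one$ is the all-ones vector.

\begin{theorem}\label{orders}
Let $G$ and $p=(1+s\omega)p_c$ be as in Theorem \ref{weights}, and let $\eta>0$ be a constant.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Whp},\footnote{That is, with probability $1-o(1)$ as $t\to\infty$. The base graphs may depend on $t$.} $L_1(G_p)=e^{o(t)}\max\{\alpha,\beta\}$.
\item If $\alpha\ge e^{\eta t}\beta$, then \textbf{whp} $|U|=(w(U)+o(1))N$ uniformly over all components $U$ of $G_p$. Hence, for every fixed $k$, the vector $N^{-1}(L_1,\ldots,L_k)$ converges in distribution to $(\zeta_1(s),\ldots,\zeta_k(s))$.
\item If $\beta\ge e^{\eta t}\alpha$ and $p'=(1-t^{-2})p$, then in the standard coupling $G_{p'}\subseteq G_p$, \textbf{whp} $L_1(G_{p'})=(1-o(1))L_1(G_p)$.
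\end{enumerate}
\end{theorem}

In case (c), $p'$ lies exponentially many window widths below $p_c$. So $L_1$ is asymptotically constant across the window, and no normalisation makes it follow $\zeta_1(s)$ for all $s$.

If $G$ is the $t$-th Cartesian power of a fixed graph $H$, then $\alpha(G)=\alpha(H)^t$ and $\beta(G)=\beta(H)^t$. The largest critical component then has order $n^{\gamma(H)+o(1)}$, where
\[
\gamma(H)=\frac{\log\max\{\alpha(H),\beta(H)\}}{\log|V(H)|}.
\]
By H\"older's inequality $\alpha(H)\le|V(H)|^{2/3}$, with equality only if $H$ is regular. Both (b) and (c) occur among irregular graphs.
\begin{itemize}
\item The star $H=K_{1,k}$ has $\alpha(H)=(1+\sqrt k)(1+k^{-1/2})^{-1/3}$ and $\beta(H)=(1+\sqrt k)/2$, so (b) applies. For the path on three vertices, the window has width about $n^{-0.306}$ and the largest components have order about $n^{0.640}$. Since $\alpha$ is multiplicative and $\beta$ is submultiplicative, products of edges and stars obey the Erd\H{o}s-R\'enyi limit law with any prescribed exponent in $(1/2,2/3]$.
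\item Form $H$ by joining one vertex of $K_{2k+1}$ to the centre of $K_{1,k^2}$. Then $2k\le\lambda(H)\le2k+1$. Scaled to have maximum $1$, the positive eigenvector is at least $\frac12$ on the clique and has sum $O(1)$ on the star. Hence $\alpha(H)=\Theta(k^{2/3})$, while taking $r=1/\lambda(H)$ gives $\beta(H)=\Omega(k)$. For large $k$, (c) applies.
\end{itemize}

\subsection{Comparison with previous results}
The closest earlier result is that of \cite{BBN24}, which treats the hypercube and other vertex-transitive graphs satisfying certain random walk conditions. Blanc-Renaudie and Nachmias \cite{BN25} have since treated high-dimensional tori. Like \cite{BCHSS,HN17}, these works rely on transitivity, which a product of regular graphs need not have. To our knowledge, even the order of magnitude $n^{2/3}$ in Corollary \ref{regular} is new for non-transitive products.

Without transitivity, scaling limits are known for models of mean-field type, such as rank-one random graphs \cite{BHL10}, kernels converging to a graphon \cite{BBBSW23} and multi-type random graphs \cite{HS26}. The role of the third moment of a leading eigenvector is familiar there. Product graphs differ from these models in two ways. Their normalised spectral gap tends to zero, and their short cycles matter on a scale exponentially larger than the window. For arbitrary graphs, Christoph, Morawski, and Wigderson \cite{CMW26} used eigenvector weights to show that components of order $\Omega(\lambda)$ appear for $p\ge\frac{1+\epsilon}{\lambda}$, while all components have order $O(\sqrt n)$ for $p\le\frac{1-\epsilon}{\lambda}$. For product graphs, Theorem \ref{weights} resolves this spectral transition down to its true scale. In the physics literature, $p_0$ is the message-passing prediction for the threshold \cite{KNZ14}, and $\psi$ is known as the non-backtracking centrality \cite{MZN14}.

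Several ingredients of the proof are borrowed. Cutting an open path after a mixing time is an idea from \cite{HN17}. Coupling slightly subcritical components with a multiplicative random graph, by a second moment estimate for the edges between them, is the strategy of \cite{BBN24} (see also \cite{BBSW14}). Tree and triangle diagrams and randomly marked vertices are classical \cite{AN84,BA91}. The Cauchy-Schwarz argument in Lemma \ref{third} is a weighted form of an inequality of O'Donnell and Servedio \cite{OS07}.

There are three main new steps. First, we replace transitivity by showing that connection probabilities approximately solve $B(p_0)v=0$, which determines the expected weight of the component of \emph{every} vertex. Second, we explore with weight $\psi$, which makes the Cauchy-Schwarz argument asymptotically sharp. Third, we compare weight with order, which leads to the dichotomy in Theorem \ref{orders}.

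\subsection{Structure of the paper}
Section \ref{S:prelim} collects notation and general tools. Theorem \ref{weights} is proved in Section \ref{S:window} and Theorem \ref{orders} in Section \ref{S:orders}. Section \ref{S:discussion} contains remarks and open questions.

\section{Preliminaries}\label{S:prelim}
\subsection{Notation and terminology}
From now on $G$ is as in Theorem \ref{weights} and $n=|V(G)|\le C^t$. Implicit constants may depend on $C$ and on parameters declared to be fixed, and $c>0$ denotes a small constant depending only on $C$. We ignore rounding. Inequalities between vectors or matrices are entrywise, with error terms uniform over the entries. Products of vectors are also entrywise. We write $\Psi=\operatorname{diag}(\psi)$ and $Q=pA$, and we use $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

The edges of $G_p$ are called \emph{open}. The component of $x$ in $G_p$ is $\cC_x$, and sums over $U$ or $W$ range over the components of $G_p$. Set
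\[
\tau(x,y)=\P[y\in\cC_x],\qquad u(x)=\E\, w(\cC_x),\qquad S_k=\sum_Uw(U)^k,\qquad \chi=\chi(p)=\E S_2 .
\]
Thus $u=\omega\tau\psi$ and $\chi=\omega\ip{\psi}{u}$. The function $\chi$ is continuous and strictly increasing, with $\chi(0)=\omega$. For $\delta>\omega$ in its range, we write $p_\delta$ for the solution of $\chi(p)=\delta$.

Given $h>0$, we \emph{mark} each vertex $z$ independently with probability $1-e^{-h\omega\psi(z)}$. Let $\theta_h(x)=\E[1-e^{-hw(\cC_x)}]$ be the probability that $\cC_x$ contains a marked vertex, and put
\[
M(h)=\omega\ip{\psi}{\theta_h}=\E\sum_Uw(U)\big(1-e^{-hw(U)}\big).
\]
The function $M$ is concave, $M(0)=0$, and $M'(h)=\E\sum_Uw(U)^2e^{-hw(U)}\le\chi$.

\subsection{The multiplicative random graph}
Given positive weights $x_1,\ldots,x_k$ and $q>0$, the \emph{multiplicative random graph} joins each pair $i\ne j$ independently with probability $1-e^{-qx_ix_j}$.

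\begin{thm}[{\cite[Proposition 4 and Lemma 25]{A97}}]\label{aldous}
Consider a sequence of multiplicative random graphs, and let $\sigma_j=\sum_ix_i^j$. If
\[
\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to s,\qquad \max_ix_i/\sigma_2\to0,
\]
then the decreasing sequence of component weights converges in distribution in $\ell^2$ to $\zeta(s)$. Moreover, $\E\|\zeta(s)\|_2^2<\infty$.
\end{thm}

We also use the following observation from \cite{A97}.
\begin{lemma}\label{merge}
If a decreasing sequence $y$ arises from a finite decreasing non-negative sequence $x$ by replacing groups of entries with their sums, then $\|y-x\|_2^2\le\|y\|_2^2-\|x\|_2^2$.
\end{lemma}
\begin{proof}
Match the sum of each group with the largest entry $a$ of that group, and match the other entries with zeros. If those other entries have sum $b$ and sum of squares $b'\le ab$, then the group contributes $b^2+b'\le(a+b)^2-a^2-b'$ to the squared distance. Sorting both sequences can only decrease the distance.
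\end{proof}

\subsection{Preliminary lemmas}
Conditionally on $U$ being a component, the rest of $G_p$ is distributed as $(G-U)_p$. The \emph{BK inequality} \cite{BK85} states that the probability that increasing events occur on disjoint sets of edges and marks is at most the product of their probabilities.

Let $k\ge3$, and consider the $(2k-5)!!$ trees with leaves $1,\ldots,k$ whose other vertices have degree three. If $x_1,\ldots,x_k$ lie in one component, then one of these trees can be mapped into $G_p$ so that leaf $i$ goes to $x_i$ and the edges go to edge-disjoint open paths, possibly of length zero. With the BK inequality this gives the \emph{tree-graph inequality} of Aizenman and Newman \cite{AN84}: for non-negative vectors $a_1,\ldots,a_k$,
\begin{equation}\label{tree}
\E\sum_U\prod_{i=1}^k\Big(\sum_{x\in U}a_i(x)\Big)\le\sum_{\mathcal T}\ip{a_1}{F_{\mathcal T}}.
\end{equation}
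Here the tree $\mathcal T$ is rooted at leaf $1$. Each leaf $i\ge2$ carries the vector $\tau a_i$, an internal vertex whose children carry $F$ and $F'$ carries $\tau(FF')$, and $F_{\mathcal T}$ is carried by the neighbour of the root.

Our lower bounds come from inclusion-exclusion at a single vertex. Define
\[
\Pi(x,z)=(Q\tau)(x,x)\,1_{z=x}+p^2\sum_{\substack{y,y'\sim x\\ y\ne y'}}\tau(y,z)\tau(y',z).
\]
\begin{lemma}\label{inclexcl}
For all $p$ and $h$, we have $\tau\ge I+(Q-\Pi)\tau$ and $\theta_h\ge(Q-\Pi)\theta_h-(Q\theta_h)^2$.
\end{lemma}
\begin{proof}
The first inequality holds on the diagonal because $(\Pi\tau)(x,x)\ge(Q\tau)(x,x)$. Now fix $x$, and let $v$ be either $\tau(\cdot,a)$ with $a\ne x$, or $\theta_h$. Call $a$, respectively any marked vertex, a \emph{target}. For $y\sim x$, let $E_y$ be the event that $xy$ is open and $y$ reaches a target in $G_p-x$. If $y$ reaches a target only through $x$, then $y$ reaches $x$ and, disjointly, $x$ reaches a target. Hence
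\[
\P[E_y]\ge p\big(v(y)-\tau(y,x)v(x)\big).
\]
The probability that $y$ and $y'$ lie in a common component containing a target is at most $\sum_z\tau(y,z)\tau(y',z)v(z)$. When $v=\theta_h$, they may also reach targets in different components, which has probability at most $v(y)v(y')$. Both claims now follow from $v(x)\ge\sum_y\P[E_y]-\sum_{y\ne y'}\P[E_y\cap E_{y'}]$.
\end{proof}

\section{The critical window}\label{S:window}
We first outline the argument. In Section \ref{s:walks} we show that long non-backtracking walks forget their starting point, in the sense that their weighted count is at most $(1+o(1))\omega\psi\psi^T$. In Section \ref{s:twopoint} we deduce that, while $\chi$ is of constant order, $\tau$ is at most a short-range term plus $(\chi+o(1))\psi\psi^T$, and that $u$ and $\theta_h$ are asymptotically proportional to $\psi$.

In Section \ref{s:bottom} we study $G_p$ when $\chi(p)=\delta$ is a small constant. We estimate $S_2$ and $S_3$, and show that the number of edges of $G$ between two components is, on average, nearly proportional to the product of their weights. In Section \ref{s:proof} we sprinkle further edges and compare the outcome with a multiplicative random graph. Sprinkling amplifies errors by a factor of order $\delta^{-3}$, and our error is $O(\delta^{7/2})$.

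\subsection{Walks in product graphs}\label{s:walks}
Throughout, let
\[
B=B(p_0),\qquad m=t^{1.1},\qquad \ell=t^{3/2},\qquad p_+=(1+t^{-7/4})p_0 .
\]
\begin{lemma}\label{spectral}
The vector $\psi$ is well defined, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $t\le\lambda\le Ct$, $p_0\lambda=1+O(1/t)$ and $p_0A\psi=(1+O(1/t))\psi$. The matrix $B(p)$ is positive definite for $0\le p<p_0$.
\item We have $\psi=\Theta(1)\varphi/\|\varphi\|_3$, and $\psi(x)=\Theta(\psi(y))$ for $x\sim y$. The number $\omega$ and all entries of $\psi$ lie between $e^{-O(t)}$ and $e^{-ct}$.
\item The entries of $e^{-rB}$ lie in $[0,1]$ for $r\ge0$, and $e^{-rB}=(1+o(1))\omega\psi\psi^T$ uniformly for $r\ge m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $A-pD$ is the Kronecker sum of the corresponding matrices $A^{(i)}-pD^{(i)}$ of the base graphs. Let $\lambda_i(p)=\lambda_i(0)+O(p)$ be their largest eigenvalues, and note that $1\le\lambda_i(0)\le C$. The least eigenvalue of $B(p)$ is
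\[
1-p^2-p\sum_i\lambda_i(p)=1-p\lambda+O(p^2t).
\]
This locates $p_0$. By the Perron-Frobenius theorem, the kernel of $B$ is spanned by the tensor product of the positive unit eigenvectors $\psi_i$ of $A^{(i)}-p_0D^{(i)}$. The estimate for $p_0A\psi$ follows from $B\psi=0$.

There are finitely many possible base graphs, each with a simple top eigenvalue. So $\psi_i$ agrees entrywise with the positive unit eigenvector of $A^{(i)}$ up to a factor $1+O(1/t)$. Furthermore, its entries are at least $c$, we have $\|\psi_i\|_\infty\le(1-c)\|\psi_i\|_3$, and the spectral gap of $A^{(i)}-p_0D^{(i)}$ is at least $c$. Since $1=\|\psi\|_3^3\le\|\psi\|_\infty/\omega$ and $\omega\ge1/n$, this proves (ii).

Finally, $B$ is positive semidefinite with non-positive off-diagonal entries, and
\[
e^{-rB}=\bigotimes_i\exp\Big(rp_0\big(A^{(i)}-p_0D^{(i)}-\lambda_i(p_0)I\big)\Big).
\]
For $r\ge m$, the $i$-th factor is $(1+O(e^{-ct^{0.1}}))\psi_i\psi_i^T$. This proves (iii).
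\end{proof}

\begin{lemma}\label{walks}
Let $b_k$ be the largest entry of $(A/\lambda)^k$. Then $b_1,b_2=O(1/t)$, and $b_k=O(t^{-2}e^{-c\min\{k,t\}})$ for all $k\ge3$. Two distinct vertices have $O(1)$ common neighbours.
\end{lemma}
\begin{proof}
If a walk changes a coordinate in which its endpoints agree, then it changes that coordinate at least twice. This gives the bound on common neighbours. It also shows that there are $O(t)$ walks of length two or three with given endpoints, which settles $k\le3$.

For the same reason, a closed walk of length $2j$ uses at most $j$ coordinates. So for $j\le t$, the diagonal entries of $(A/\lambda)^{2j}$ are at most $\binom tj(Cj/t)^{2j}\le(eC^2j/t)^j$. Since $\|A/\lambda\|=1$, the Cauchy-Schwarz inequality gives the same bound for $b_k$ whenever $k\ge2j$. For $k\ge4$, take $j=\min\{\lfloor k/2\rfloor,\lfloor t/(eC)^2\rfloor\}$.
\end{proof}
As $\ell=o(t^2)$, it follows that
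\begin{equation}\label{loops}
\sum_{k=3}^{4\ell}k^2e^{O(k/t)}b_k=O(t^{-2}).
\end{equation}

Let $A_k(x,y)$ be the number of non-backtracking walks of length $k$ from $x$ to $y$, and set
\[
K=\sum_{k=0}^\ell p^kA_k,\qquad J=\sum_{k=0}^\ell Q^k.
\]
Both matrices are symmetric and $K\le J$. The probability that $x$ and $y$ are joined by an open path of length at most $\ell$ is at most $K(x,y)$.

\begin{lemma}\label{mixing}
Let $p\le p_+$. Then $K\psi\le O(\ell)\psi$, and there is a probability distribution $(\pi_k)_{k=0}^\ell$ such that
\[
R:=\sum_{k=0}^\ell\pi_kp^kA_k\le(1+o(1))\,\omega\psi\psi^T.
\]
Furthermore, $\chi((1-\epsilon)p_0)\le2\omega/\epsilon$ for all $0<\epsilon\le\frac12$.
\end{lemma}
\begin{proof}
We have $A_2=A^2-D$ and $A_{k+1}=AA_k-(D-I)A_{k-1}$ for $k\ge2$. These give the standard identity $\sum_kz^kA_k=(1-z^2)B(z)^{-1}$. The coefficients are non-negative and there is no pole in $[0,p_0)$, so by Pringsheim's theorem the series converges on that interval. For every real $\epsilon$,
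\begin{equation}\label{shift}
B((1-\epsilon)p_0)=(1-\epsilon)B+\epsilon\big(I-(1-\epsilon)p_0^2(D-I)\big).
\end{equation}
Let $0<\epsilon\le\frac12$, $\kappa=Ctp_0^2=O(1/t)$ and $\epsilon'=\epsilon\frac{1-\kappa}{1-\epsilon}$. The matrix in \eqref{shift} exceeds $(1-\epsilon)(B+\epsilon'I)$ by a non-negative diagonal matrix, and both have non-negative inverses. The resolvent identity gives
\begin{equation}\label{green}
\sum_{k\ge0}\epsilon(1-\epsilon)^kp_0^kA_k\le\frac{\epsilon'(B+\epsilon'I)^{-1}}{1-\kappa}=\frac1{1-\kappa}\int_0^\infty\epsilon'e^{-\epsilon'r}e^{-rB}\,dr .
\end{equation}
The right-hand side maps $\psi$ to $\psi/(1-\kappa)$. This gives the bound on $\chi$ and, with $\epsilon=1/\ell$, the bound on $K\psi$.

Now take $\epsilon=t^{-1/2}$ and $j=t/\sqrt{\log t}$. Let $X$ be a sum of $j$ independent variables which take the value $k\ge0$ with probability $\epsilon(1-\epsilon)^k$. Let $Y$ be a sum of $j$ independent exponential variables of rate $\epsilon'$. Since $A_{k+k'}\le A_kA_{k'}$, raising \eqref{green} to the power $j$ yields
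\[
\E\big[p_0^XA_X\big]\le(1-\kappa)^{-j}\,\E\, e^{-YB}=(1+o(1))\,\E\, e^{-YB}.
\]
Here $\P[Y\le m]\le(\epsilon'm)^j/j!=e^{-\Omega(t\sqrt{\log t})}$, which is negligible compared with every entry of $\omega\psi\psi^T$. So Lemma \ref{spectral}(iii) gives $\E\, e^{-YB}=(1+o(1))\omega\psi\psi^T$. Finally, $\E X=o(\ell)$ and $(p/p_0)^k\le1+o(1)$ for $k\le\ell$. We may therefore let $\pi$ be the law of $X$ conditioned on $X\le\ell$.
\end{proof}

\subsection{Connection probabilities}\label{s:twopoint}
Call two vertices \emph{remote} if they lie in the same component of $G_p$ and their distance in $G_p$ exceeds $\ell$.

\begin{lemma}\label{upper}
Let $p\le p_+$. There is $\bar\chi=(1+o(1))\chi+O(\ell\omega)$ such that
\[
u\le\bar\chi\psi,\qquad \P[x,y\text{ are remote}]\le\bar\chi\psi(x)\psi(y),\qquad \tau\le K+\bar\chi\psi\psi^T .
\]
Moreover, $\theta_h\le\big((1+o(1))M(h)+O(h\ell\omega)\big)\psi$.
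\end{lemma}
\begin{proof}
Suppose that $x$ and $y$ are remote, and let $k\le\ell$. The first $k$ edges of a shortest open path form a non-backtracking walk from $x$ to some $x'$, and $x'$ is joined to $y$ disjointly from this walk. By the BK inequality, the probability of being remote is at most $(p^kA_k\tau)(x,y)$. Averaging over $k$ with weights $\pi_k$, we bound it by $(R\tau)(x,y)\le(1+o(1))\psi(x)u(y)$.

Hence $\tau\le K+R\tau$ and $u\le\omega K\psi+Ru$, and the first three claims follow from Lemma \ref{mixing}. Cutting a shortest path to a marked vertex in the same way gives $\theta_h\le h\omega K\psi+R\theta_h$.
\end{proof}

The next lemma is our substitute for transitivity.
\begin{lemma}\label{harmonic}
Fix $0<\delta\le\Lambda$ and $h>0$. For large $t$ the values $p_\delta$ and $p_\Lambda$ exist, and uniformly for $p_\delta\le p\le p_\Lambda$,
\[
p=(1+O(t^{-2}))p_0,\qquad u=(\chi+o(1))\psi,\qquad \theta_h=(M(h)+o(1))\psi .
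\]
\end{lemma}
\begin{proof}
Assume first that $|p/p_0-1|\le t^{-7/4}$ and $\chi(p)\le\Lambda$. We claim that the non-negative matrix $\Pi'=\Pi-p^2D$ satisfies
\begin{equation}\label{pi}
\Pi'\psi\le O(t^{-2})\psi .
\end{equation}
For $y\sim x$, Lemmas \ref{walks} and \ref{upper} and \eqref{loops} give $\tau(x,y)=p+O(t^{-2})$. So $(Q\tau)(x,x)=p^2D(x,x)+O(t^{-2})$.

It remains to bound $p^2\sum(\tau\Psi\tau)(y,y')$, where the sum is over distinct neighbours $y,y'$ of $x$. As $K\Psi\psi\le O(\ell\|\psi\|_\infty)\psi$ and $\psi^T\Psi\psi=1$, we have $\tau\Psi\tau\le J\Psi J+O(1)\psi\psi^T$. The rank-one term contributes $O(e^{-ct})\psi(x)$. Expand $J\Psi J$ into terms $Q^i\Psi Q^j$.
\begin{itemize}
\item If $k=\max\{i,j\}\ge3$, bound the higher power by its largest entry and apply the other power to $\psi$. This gives $(Q^i\Psi Q^j)(y,y')\le e^{O(k/t)}b_k\cdot O(\psi(x))$, and these terms sum to $O(t^{-2})\psi(x)$ by \eqref{loops}.
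\item If $i,j\le2$, only vertices within distance three of $x$ are involved. These terms sum to at most $O(\psi(x))\sum_{k=1}^4Q^k(y,y')=O(\psi(x))\big(Q(y,y')+t^{-2}\big)$.
\end{itemize}
There are $O(t^2)$ pairs $y,y'$, of which $O(t)$ are adjacent. This proves \eqref{pi}. Together with Lemmas \ref{inclexcl} and \ref{upper}, it gives
\begin{equation}\label{super}
B(p)u\ge\big(\omega-O(t^{-2})(\chi+\ell\omega)\big)\psi\ge-O(t^{-2})\chi\psi,\qquad B(p)\theta_h\ge-O(t^{-2})\psi .
\end{equation}

Suppose in addition that $p=(1+\epsilon)p_0$ with $\epsilon>0$. By \eqref{shift}, $B(p)\psi\le-\frac\epsilon2\psi$. Taking the inner product of the first inequality in \eqref{super} with $\omega\psi$ gives $-\frac\epsilon2\chi\ge-O(t^{-2})\chi$, so $\epsilon=O(t^{-2})$. It follows that $\chi(p_+)>\Lambda$, and then that $p_\Lambda\le(1+O(t^{-2}))p_0$. On the other hand, Lemma \ref{mixing} gives
\begin{equation}\label{pdelta}
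p_\delta\ge(1-2\omega/\delta)p_0 .
\end{equation}
This proves the first claim.

Now let $p_\delta\le p\le p_\Lambda$ and $v\in\{u,\theta_h\}$. Since $0\le v\le O(1)\psi$ and $p=(1+O(t^{-2}))p_0$, \eqref{super} implies $Bv\ge-O(t^{-2})\psi$. The matrices $e^{-rB}$ are non-negative and fix $\psi$, so
\[
v=e^{-mB}v+\int_0^me^{-rB}Bv\,dr\ge\big(\omega\ip{\psi}{v}-o(1)-O(m/t^2)\big)\psi .
\]
As $m=o(t^2)$, this matches the upper bounds of Lemma \ref{upper}.
\end{proof}

We call $p$ \emph{near-critical} if $\chi(p)$ lies between two positive constants. For such $p$ we have $\bar\chi=\chi+o(1)$ and $Q\psi=(1+o(1))\psi$.

\begin{lemma}\label{moments}
If $p$ is near-critical, then $\E S_k\le(2k-5)!!\,\chi^{2k-3}+o(1)$ for fixed $k\ge3$, and $\operatorname{Var}S_k\le\E S_{2k}$ for $k\ge2$.
\end{lemma}
\begin{proof}
Apply \eqref{tree} with every $a_i=\omega\psi$. We have $\tau a_i=u=(\chi+o(1))\psi$ and $\tau(\psi^2)\le(O(\ell\|\psi\|_\infty)+\bar\chi)\psi=(\chi+o(1))\psi$. So each of the $2k-3$ edges of a tree contributes a factor $\chi+o(1)$, while $\ip{\omega\psi}{\psi}=1$. For the variance, the BK inequality gives $\E\sum_{U\ne W}w(U)^kw(W)^k\le(\E S_k)^2$.
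\end{proof}

\subsection{Components at the bottom of the window}\label{s:bottom}
In this subsection $\delta\in(0,\frac12]$ is fixed and $p=p_\delta$. We first show that the components at the two ends of an edge are nearly independent.

\begin{lemma}\label{decouple}
Let $f$ be a function of vertex sets with $0\le f\le w$ and $\E f(\cC_x)\ge(a-o(1))\psi(x)$ for all $x$, where $0\le a\le1$. Let either $g=w$ and $b=\delta$, or $g=1-e^{-hw}$ and $b=M(h)$ with $h$ fixed. Then for $j\in\{0,1\}$,
\[
\sum_{x,y}Q(x,y)\psi(y)^j\,\E\big[f(\cC_x)g(\cC_y);\,y\notin\cC_x\big]\ge\big(b(a-\delta^4)-o(1)\big)\sum_x\psi(x)^{2+j}.
\]
\end{lemma}
\begin{proof}
Let $v(y)=\E g(\cC_y)$, so that $v=(b+o(1))\psi$ by Lemma \ref{harmonic}. A connection which is lost when a set $U$ is deleted must pass through $U$. So the BK inequality gives
\[
\E\big[g(\cC_y)1_{y\notin U}\mid\cC_x=U\big]\ge v(y)-\sum_{z\in U}\tau(y,z)v(z),
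\]
and this is trivial if $y\in U$. Splitting a connection between three vertices at its branch point gives
\[
\E[f(\cC_x);z\in\cC_x]\le\sum_{z'}\tau(x,z')u(z')\tau(z',z)\le(\delta+o(1))(\tau\Psi\tau)(x,z).
\]
Therefore
\[
\E\big[f(\cC_x)g(\cC_y);\,y\notin\cC_x\big]\ge(ab-o(1))\psi(x)\psi(y)-(b\delta+o(1))(\tau\Psi\tau\Psi\tau)(x,y).
\]
Since $K\Psi\psi\le o(1)\psi$ and $\psi^T\Psi\psi=1$, Lemma \ref{upper} implies
\[
\tau\Psi\tau\Psi\tau\le J\Psi J\Psi J+(\delta^3+o(1))\psi\psi^T.
\]
As $Q\psi=(1+o(1))\psi$, the rank-one terms give the claimed expression. The remaining sum is
\[
\sum_{y,z,z'}\psi(y)^j\psi(z)\psi(z')\,(QJ)(y,z)J(z,z')J(z',y).
\]
Bound the product of the three weights by $\psi(y)^{2+j}+\psi(z)^{2+j}+\psi(z')^{2+j}$. Since $Q$ and $J$ commute, the sum is at most $3\max_x(QJ^3)(x,x)\sum_x\psi(x)^{2+j}$. The maximum is $O(1/t)$ by Lemma \ref{walks} and \eqref{loops}.
\end{proof}

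One exploration argument now gives two facts: the bound on $\E S_3$ in Lemma \ref{moments} is nearly sharp, and very light components contribute little to $S_2$.

\begin{lemma}\label{third}
For large $t$, we have $|\E S_3-\delta^3|\le3\delta^6$ and $M'(2\delta^{-11})\le3\delta^4$.
\end{lemma}
\begin{proof}
Explore the component of a vertex $o$ by breadth first search, querying an edge $xy$ only when $x$ has been discovered and $y$ has not. Let $X_{xy}$ be the indicator that $xy$ is open, and put
\[
Z_o=\sum_{(x,y)\text{ queried}}\psi(y)(X_{xy}-p).
\]
The summands are martingale differences, so $\E Z_o^2\le\sum_{x,y}\tau(o,x)Q(x,y)\psi(y)^2$. Hence
\[
\sum_o\omega\psi(o)\,\E Z_o^2\le\ip{Qu}{\psi^2}=\delta+o(1).
\]
Let $g$ be an increasing function of vertex sets. Whether $(x,y)$ is queried does not depend on $X_{xy}$. So this pair contributes to $\E[g(\cC_o)Z_o]$ exactly $p\psi(y)$ times the expected increase in $g(\cC_o)$ caused by opening $xy$, on the event that $(x,y)$ is queried and closed. That event contains $\{x\in\cC_o,\,y\notin\cC_o\}$. Summing over $o$ with weights $\omega\psi(o)$ and applying the Cauchy-Schwarz inequality, we obtain
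\begin{equation}\label{cs}
\sum_{x,y}Q(x,y)\psi(y)\,\E\big[w(\cC_x)\big(g(\cC_x\cup\cC_y)-g(\cC_x)\big);\,y\notin\cC_x\big]\le\Big((\delta+o(1))\,\E\sum_Uw(U)g(U)^2\Big)^{1/2}.
\end{equation}

Take $g=w$. By Lemma \ref{decouple} with $f=w$, the left-hand side is at least $\delta^2-\delta^5-o(1)$. Thus $\E S_3\ge\delta^3(1-\delta^3)^2-o(1)$, and Lemma \ref{moments} completes the first claim.

Next take $g=1-e^{-hw}$ with $h=\delta^{-11}$. The left-hand side of \eqref{cs} is the sum in Lemma \ref{decouple} with $f=we^{-hw}$. By Lemma \ref{harmonic} and the concavity of $M$,
\[
\E f(\cC_x)\ge\frac{\theta_{2h}(x)-\theta_h(x)}{h}\ge(M'(2h)-o(1))\psi(x).
\]
As $g^2\le g$, \eqref{cs} gives $M(h)(M'(2h)-\delta^4)\le\sqrt{\delta M(h)}+o(1)$. If $M'(2h)>3\delta^4$, then $M(h)\ge hM'(2h)>3\delta^{-7}$, and the left-hand side exceeds $3\sqrt{\delta M(h)}$. This is impossible for large $t$.
\end{proof}

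For distinct components $U,W$, let $e(U,W)$ be the number of edges of $G$ between them. Set
\[
\rho_{UW}=\omega p\,e(U,W),\qquad w_{UW}=w(U)w(W),\qquad \Delta_{UW}=\rho_{UW}-w_{UW}.
\]
\begin{lemma}\label{rates}
For large $t$, we have $\E\sum_{U\ne W}|\Delta_{UW}|\,w_{UW}\le20\delta^{7/2}$.
\end{lemma}
\begin{proof}
Unlabelled sums are over ordered pairs $U\ne W$. Mark vertices with $h=2\delta^{-11}$, and let $g_{UW}=(1-e^{-hw(U)})(1-e^{-hw(W)})$.

Let $T(x,y)$ be the probability that $x$ and $y$ lie in a common component containing a mark. On this event, either $x$ and $y$ are remote, or a path to a mark branches off an open $x$-$y$ path of length at most $\ell$. Hence $T\le\bar\chi\psi\psi^T+K\operatorname{diag}(\theta_h)K$. The matrix $K$ is symmetric and non-negative with $K\psi\le O(\ell)\psi$, so $\|K\|=O(\ell)$. Therefore
\[
\|T\|_F\le\bar\chi/\omega+O(\ell^2)\|\theta_h\|_2=\bar\chi/\omega+O(\ell^2\omega^{-1/2})=(\delta+o(1))/\omega .
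\]
Expanding $e(U,W)^2$ as a sum over pairs of edges and using the BK inequality, we get
\begin{equation}\label{second}
\E\sum\rho_{UW}^2g_{UW}\le\omega^2\operatorname{tr}(QTQT)\le\omega^2\|Q\|^2\|T\|_F^2\le\delta^2+o(1).
\end{equation}
The BK inequality, and Lemma \ref{decouple} with $j=0$ and $f=g=w$, give
\begin{equation}\label{first}
\E\sum w_{UW}^2\le\delta^2,\qquad \E\sum\rho_{UW}w_{UW}\ge\delta^2-\delta^5-o(1).
\end{equation}

Conditionally on $U$ being a component, the expectation of $\sum_{W\ne U}w(W)^2$ is at most $\delta$. That of $\sum_{W\ne U}\rho_{UW}w(W)$ is at most $\omega\sum_{x\in U}(Qu)(x)=(\delta+o(1))w(U)$. Since $1-g_{UW}\le e^{-hw(U)}+e^{-hw(W)}$ and $M'(h)\le3\delta^4$, it follows that
\begin{equation}\label{dust}
\E\sum w_{UW}^2(1-g_{UW})\le6\delta^5,\qquad \E\sum\rho_{UW}w_{UW}(1-g_{UW})\le6\delta^5+o(1).
\end{equation}
Combining \eqref{second}--\eqref{dust} gives $\E\sum\Delta_{UW}^2g_{UW}\le14\delta^5+o(1)$. By the Cauchy-Schwarz inequality,
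\[
\E\sum|\Delta_{UW}|\,w_{UW}g_{UW}\le\sqrt{14}\,\delta^{7/2}+o(1).
\]
By \eqref{dust}, the same sum with $1-g_{UW}$ in place of $g_{UW}$ is at most $12\delta^5+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{weights}}\label{s:proof}
Let $\delta=\delta(t)\ge1/t$ tend to zero so slowly that, at $p_\delta$, the conclusions of Lemmas \ref{third} and \ref{rates} hold, together with the bounds $\E S_4\le4\delta^5$ and $\E S_6\le106\delta^9$ from Lemma \ref{moments}. By the inequalities of Chebyshev and Markov, $G_{p_\delta}$ satisfies, in probability,
\[
S_2=\delta+O(\delta^{5/2}),\qquad S_3=\delta^3+O(\delta^{9/2}),\qquad \max_Uw(U)\le S_4^{1/4}=O(\delta^{5/4}).
\]
Hence, in probability,
\begin{equation}\label{conditions}
S_3/S_2^3\to1,\qquad 1/S_2-1/\delta\to0,\qquad \max_Uw(U)/S_2\to0 .
\end{equation}

For $q\ge0$, define $p(q)$ by $1-p(q)=(1-p_\delta)e^{-q\omega p_\delta}$, and set $p_c=p(1/\delta)$. By Lemma \ref{harmonic} and \eqref{pdelta}, $p_c=(1+O(t^{-2}))p_0$. For fixed $s$, we have $(1+s\omega)p_c=p(q_s)$ with $q_s=1/\delta+s+o(1)$.

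We obtain $G_{p(q)}$ from $G_{p_\delta}$ by sprinkling each edge with probability $1-e^{-q\omega p_\delta}$. Consider three graphs whose vertices are the components of $G_{p_\delta}$.
\begin{itemize}
\item In $\Gamma$, we join $U$ and $W$ if a sprinkled edge runs between them. This has probability $1-e^{-q\rho_{UW}}$.
\item $\Gamma^\times$ is the multiplicative random graph with weights $w(U)$ and parameter $q$. We couple it with $\Gamma$, independently for each pair, so that the two graphs disagree on $UW$ with probability at most $q|\Delta_{UW}|$.
\item $\Gamma^\cap$ is the intersection of $\Gamma$ and $\Gamma^\times$.
\end{itemize}
Let $S$, $S^\times$ and $S^\cap$ be the sums of the squared component weights of these graphs. The components of $\Gamma$ correspond to those of $G_{p(q)}$.

\begin{lemma}\label{coupling}
Fix $\Lambda>0$ and let $q\le2/\delta$. Then $\E[S^\times-S^\cap;\,S^\times\le\Lambda]=o(1)$. If $p(q)\le p_\Lambda$, then also $\E[S-S^\cap]=o(1)$.
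\end{lemma}
\begin{proof}
Suppose that two vertices are connected in $\Gamma^\times$ but not in $\Gamma^\cap$. A path between them contains an edge $UW$ on which $\Gamma$ and $\Gamma^\times$ disagree. One of the two vertices then reaches $U$ while avoiding $W$, and the other reaches $W$ while avoiding $U$.

Condition on $G_{p_\delta}$ and on $\Gamma^\times-\{U,W\}$. We may assume that the squared component weights of the latter graph sum to at most $\Lambda$, as otherwise $S^\times>\Lambda$. The expected weight which reaches $U$ while avoiding $W$ is then at most $(1+q\Lambda)w(U)$, and similarly for $W$. These two weights and the state of the pair $UW$ are conditionally independent. By Lemma \ref{rates},
\[
\E[S^\times-S^\cap;\,S^\times\le\Lambda]\le q(1+q\Lambda)^2\,\E\sum_{U\ne W}|\Delta_{UW}|\,w_{UW}=O(\delta^{1/2}).
\]

For $\Gamma$, we condition only on two given vertex sets $U$ and $W$ being components of $G_{p_\delta}$. This determines $\Delta_{UW}$. The edges of $G-(U\cup W)$ lie in $G_{p(q)}$ with probability $p(q)$, and the edges leaving $U\cup W$ do so with probability at most $q\omega p_\delta$. All these edges are independent of each other and of the state of the pair $UW$. By Lemma \ref{harmonic} at $p_\Lambda$, the expected weight of the vertices which reach $U$ in $G_{p(q)}-W$ is at most
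\[
w(U)+q\omega p_\delta\sum_{x\in U}\sum_{y\sim x}(\Lambda+o(1))\psi(y)\le(1+2q\Lambda)w(U).
\]
The two halves of a path in $\Gamma$ through $UW$ give edge-disjoint paths of $G_{p(q)}$ to $U$ and to $W$. So the BK inequality yields
\[
\E[S-S^\cap]\le q(1+2q\Lambda)^2\,\E\sum_{U\ne W}|\Delta_{UW}|\,w_{UW}=O(\delta^{1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
By \eqref{conditions} and Theorem \ref{aldous}, applied conditionally on $G_{p_\delta}$, the component weights of $\Gamma^\times$ at $q=q_s$ converge in distribution to $\zeta(s)$.

Let $\Lambda=\E\|\zeta(s)\|_2^2+1$. We claim that $p(q_s)\le p_\Lambda$ for large $t$. Otherwise, along a subsequence, $p_\Lambda=p(q)$ for some $q<q_s$. For this $q$, Lemma \ref{coupling} gives $S\le S^\times+o(1)$ in probability. Since $S^\times$ is stochastically increasing in $q$, we get $\E\min\{S,a\}\le\Lambda-1+o(1)$ for every fixed $a$. However, $\E S=\Lambda$, and $\E S^2=O(1)$ by Lemma \ref{moments}, so $\E\min\{S,a\}\ge\Lambda-O(1/a)$. This is a contradiction when $a$ is large.

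We may thus apply Lemma \ref{coupling} with $q=q_s$. As $S^\times$ is tight, both $S-S^\cap$ and $S^\times-S^\cap$ tend to zero in probability. By Lemma \ref{merge}, so does the $\ell^2$-distance between the ordered component weights of $\Gamma$ and those of $\Gamma^\times$.
\end{proof}

The proof also shows that $p=(1+s\omega)p_c$ is near-critical: we have $\chi(p)\le\Lambda$, and $\liminf\chi(p)\ge\E\|\zeta(s)\|_2^2>0$ by Fatou's lemma.

\section{The orders of the largest components}\label{S:orders}
A component can be large for two reasons. It may have weight of constant order, which accounts for $\alpha$. Alternatively, it may grow quickly for a short time from a vertex of atypically high degree, which accounts for $\beta$. We treat the second mechanism first, and then show that there is no third.

\subsection{Large components below the window}
\begin{lemma}\label{hubs}
For every $\eta>0$ there is $\epsilon>0$ such that if $p\ge\frac{1-\epsilon/2}{\lambda}$, then \textbf{whp} $L_1(G_p)\ge e^{-\eta t}\beta$.
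\end{lemma}
\begin{proof}
Fix $\epsilon\in(0,\frac14)$, and first let $0\le p\le\frac{1-\epsilon}{\lambda}$. Let $v=\tau\one$ be the vector of expected component orders, and let $\kappa=\kappa(p)$ be the least number $\kappa\ge1$ with $Qv\le\kappa v$. By Lemma \ref{inclexcl}, $Qv\le v+\Pi v$. Since $Q\tau\le\sum_{k\ge1}Q^k$,
\[
(\Pi v)(x)\le(Q\tau)(x,x)v(x)+\sum_z(Q\tau)(x,z)^2v(z)\le3\sum_{k\ge1}k\big((1-\epsilon)\kappa\big)^kb_k\,v(x).
\]
Here, in each product of two powers of $Q$, we bounded the higher power by its largest entry. As $b_k=O(1/t)$ for all $k\ge1$, the inequality $\kappa\le1+\epsilon$ implies $\kappa\le1+O(1/t)$. The function $\kappa(p)$ is continuous and $\kappa(0)=1$, so $\kappa=1+O(1/t)$ on the whole range.

Take $p=\frac{1-\epsilon}{\lambda}$, and let $V=v(x)$ be the largest entry of $v$. Then $Q^k\one\le Q^kv\le\kappa^kV\one$. Hence $(A/\lambda)^k\one\le(1+2\epsilon)^kV\one$, and so
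\[
\big\|e^{r(A-\lambda I)}\one\big\|_\infty\le e^{2\epsilon\lambda r}V\qquad\text{for all }r\ge0 .
\]
The left-hand side is a product of $t$ factors, one for each base graph. Each factor is at most $\sqrt C$, and equals its limit as $r\to\infty$ up to a factor $1+O(e^{-cr})$. Restricting the supremum which defines $\beta$ to $r\le\epsilon^{-1/2}$ therefore loses a factor of at most $\exp(O(te^{-c/\sqrt\epsilon}))$. It follows that $V\ge e^{-C'\sqrt\epsilon\,t}\beta$, where $C'$ depends only on $C$.

By the tree-graph inequality,
\[
\E|\cC_x|^2\le\sum_z\tau(x,z)v(z)^2\le V(\tau^2\one)(x)\le V\sum_{k\ge0}(k+1)\min\big\{\kappa^kV,(1-\epsilon)^k\sqrt n\big\}=O(t^2)V^2 .
\]
The Paley-Zygmund inequality gives $\P[|\cC_x|\ge V/2]=\Omega(t^{-2})$.

Now apply this to the product $G'$ of the first $t-\sqrt t$ base graphs. We have $\beta(G')\ge C^{-\sqrt t}\beta$, and $\frac{1-\epsilon}{\lambda(G')}\le\frac{1-\epsilon/2}{\lambda}$ for large $t$. The graph $G$ contains at least $2^{\sqrt t}$ vertex-disjoint copies of $G'$, which are percolated independently. If $\epsilon$ is small enough in terms of $\eta$, then \textbf{whp} one of them contains a component of order at least $e^{-\eta t}\beta$.
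\end{proof}

\subsection{Comparing order with weight}
Put $\nu(U)=|U|/N$ and $\xi=\beta/N$, and recall that $N=\Theta(\alpha)$.

\begin{lemma}\label{compare}
Let $p$ be near-critical.
\begin{enumerate}[label=(\roman*)]
\item For every fixed $k\ge3$, we have $\E\sum_U\nu(U)^k\le e^{o(t)}n\max\{1,\xi\}^k$.
\item If $\xi=e^{-\Omega(t)}$ and $k$ is a large enough constant, then $\E\sum_U|\nu(U)-w(U)|^k=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Keeping only the $j$-th term in the power series of $e^{rA}$ at $r=j/\lambda$ shows that $(A/\lambda)^j\one\le O(\sqrt{j+1})\beta\one$. Also, $(p\lambda)^{k\ell}=e^{o(t)}$ and $J\psi\le e^{o(t)}\psi$. So the vectors $f_j=J^j\one/N$, for $1\le j\le k$, increase with $j$ and satisfy
\begin{equation}\label{fj}
\|f_j\|_\infty\le e^{o(t)}\xi,\qquad \ip{\psi}{f_j}\le e^{o(t)} .
\end{equation}
Since $\tau\le J+O(1)\psi\psi^T$, for $i+j\le k$ we have
\[
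\tau(f_if_j)\le e^{o(t)}\xi\,(f_{i+j}+\psi),\qquad \tau(f_j\psi)\le e^{o(t)}(\xi+\|\psi\|_\infty)\psi .
\]
As in Lemma \ref{moments}, $\tau(\psi^2)\le O(1)\psi$.

Use \eqref{tree} with each $a_i$ equal to $\one/N$ or $\omega\psi$. In both cases $\tau a_i\le f_1+O(1)\psi$. By induction, the vector $F$ carried by a vertex of the tree with $j$ leaves below it satisfies
\begin{align}
F&\le e^{o(t)}\max\{1,\xi\}^{j-1}(f_j+\psi)&&\text{always},\label{branch1}\\
F&\le e^{o(t)}\xi^{j-1}f_j+O(1)\psi&&\text{if }\xi=e^{-\Omega(t)}.\label{branch2}
\end{align}
As $N\ge1$ and $\ip{\one/N}{\psi}=1$, part (i) follows from \eqref{fj} and \eqref{branch1}.

For (ii), choose $k\ge3$ so that $n\xi^k=e^{-\Omega(t)}$, and let $\mu_j=\E\sum_U\nu(U)^jw(U)^{k-j}$. By Lemma \ref{moments}, $\mu_0=O(1)$. We claim that
\begin{equation}\label{chain}
\mu_j\le(1+o(1))\mu_{j-1}+o(1)\qquad\text{for }1\le j\le k.
\end{equation}
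Write $\mu_j$ as a sum over tuples $x_1,\ldots,x_k$ lying in one component, where $x_1$ is counted with weight $1/N$. Consider an embedded tree which witnesses that they are connected.

Suppose that the path ending at $x_1$ has length greater than $\ell$. We cut it as in Lemma \ref{upper}, after which the cut point $x'$ is still joined to $x_2,\ldots,x_k$, disjointly from the removed walk. Since $\sum_{x_1}R(x_1,x')/N\le(1+o(1))\omega\psi(x')$, this case contributes at most $(1+o(1))\mu_{j-1}$.

Otherwise, the factor $\tau$ for that path may be replaced by $K$. Each tree then contributes at most $\ip{f_1}{FF'}$, where $F$ and $F'$ satisfy \eqref{branch2} and account for $k-1$ leaves in total. By \eqref{fj}, this is at most $e^{o(t)}(n\xi^k+\xi+\|\psi\|_\infty)=o(1)$. This proves \eqref{chain}, and hence $\mu_k\le\mu_0+o(1)$.

Next we show that $\mu_1\ge\mu_0-o(1)$. For every fixed $h>0$, Lemma \ref{harmonic} gives
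\[
\E\sum_U\nu(U)\big(1-e^{-hw(U)}\big)=\frac{\ip{\one}{\theta_h}}{N}=M(h)+o(1)=\E\sum_Uw(U)\big(1-e^{-hw(U)}\big)+o(1).
\]
The function $g(a)=\big((1-e^{-ha})/h\big)^{k-1}$ is a linear combination of the functions $1-e^{-iha}$ with $1\le i<k$. It satisfies $a^{k-1}(1-kha)\le g(a)\le a^{k-1}$ for $a\ge0$. Therefore
\[
\mu_1\ge\E\sum_U\nu(U)g(w(U))=\E\sum_Uw(U)g(w(U))+o(1)\ge\mu_0-kh\,\E S_{k+1}-o(1).
\]
Since $\E S_{k+1}=O(1)$ and $h$ is arbitrary, $\mu_1\ge\mu_0-o(1)$.

Finally, $|a-b|^k\le a^k-b^k-kb^{k-1}(a-b)$ for all $a,b\ge0$. Hence
\[
\E\sum_U|\nu(U)-w(U)|^k\le(\mu_k-\mu_0)-k(\mu_1-\mu_0)\le o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{orders}}
Recall that $p=(1+s\omega)p_c$ is near-critical. Part (b) follows from Lemma \ref{compare}(ii) and Theorem \ref{weights}, since sorting two sequences does not increase their $\ell^\infty$-distance.

For (a), fix $\eta>0$. Lemma \ref{compare}(i) with $k>\eta^{-1}\log C$, together with Markov's inequality, shows that \textbf{whp} $L_1\le e^{\eta t}\max\{N,\beta\}$. For the lower bound, split the values of $t$ into two classes. If $\alpha\ge e^{\eta t}\beta$, then \textbf{whp} $L_1\ge e^{-\eta t}\alpha$, by (b) and because $\zeta_1(s)>0$ almost surely. Otherwise, Lemma \ref{hubs} shows that \textbf{whp} $L_1\ge e^{-\eta t}\beta\ge e^{-2\eta t}\max\{\alpha,\beta\}$. As $\eta$ is arbitrary, (a) follows.

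For (c), let $U$ be a largest component of $G_p$. By (a), \textbf{whp} $|U|\ge e^{\eta t/2}N$. By Lemma \ref{upper}, the expected number of remote pairs is $O(N^2)$. So \textbf{whp} all but $o(|U|^2)$ pairs of vertices of $U$ are joined by an open path of length at most $\ell$.

The graph $G_{p'}$ arises from $G_p$ by deleting each edge independently with probability $t^{-2}$. This destroys a given path of length at most $\ell$ with probability at most $\ell t^{-2}=o(1)$. By Markov's inequality, \textbf{whp} $(1-o(1))|U|^2$ ordered pairs in $U$ remain connected. Then some component of $G_{p'}$ contains $(1-o(1))|U|$ vertices. \qed

\section{Discussion and possible future research directions}\label{S:discussion}
For products of bounded connected graphs, our results separate the universal features of the critical random graph from the non-universal ones. The limit law is universal once components are measured by weight. The exponents depend on the base graphs, and whether the limit law is visible in the largest components is decided by comparing $\alpha$ with $\beta$.

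Theorem \ref{weights} holds even where the triangle condition of \cite{BCHSS} fails. Indeed, $\tau$ is positive semidefinite, so inside the window the Cauchy-Schwarz inequality and Lemma \ref{harmonic} give
\[
\tau^3(x,x)\ge\frac{(\tau^2\psi)(x)^2}{\ip{\psi}{\tau\psi}}=\Theta\big(\psi(x)^2/\omega^2\big).
\]
For powers of an irregular graph, the maximum of the right-hand side grows exponentially in $t$. It is the $\psi$-weighted triangle in Lemma \ref{decouple} that stays bounded.

In the borderline case $\alpha=e^{o(t)}\beta$, Theorem \ref{orders} gives only the exponential order of $L_1$. In case (c) it gives no limit law.

\begin{question}
Let $H$ be a connected graph with $\beta(H)\ge\alpha(H)$. What is the limiting distribution of the order of the largest critical component in the Cartesian powers of $H$?
\end{question}

We have also not treated the range between the window and $p=(1+\epsilon)p_c$ with $\epsilon$ constant. For the hypercube, this range is the subject of \cite{HN17}. In an irregular product, vertices of different types should join the emerging giant at very different values of $p$.

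\begin{question}
Let $p=(1+\epsilon)p_c$ with $\omega\ll\epsilon\ll1$. What is the asymptotic weight of the heaviest component of $G_p$? In particular, for which $\epsilon$ is it $(2+o(1))\epsilon/\omega$?
\end{question}

Finally, \cite{BBN24} also determines the scaling limit of the critical components of the hypercube as metric spaces. It would be interesting to know whether the same limit arises for all the graphs in Theorem \ref{weights}, with distances multiplied by $\omega$ and with $w$ as the measure.

\end{document}
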